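\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\qed}{\hfill$\blacksquare$\bigskip}

\begin{document}

\begin{center}
{\Large\bf Fractional SPDEs with Lipschitz Coefficients:\\[2pt] Uniqueness and Moment Comparison}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.} We study parabolic equations driven by a multiplicative Gaussian noise $h(u)W(x,dt)$ that is fractional in time, with Hurst parameter $H>\frac12$. We prove uniqueness without assuming that $h$ is differentiable. For the non-autonomous boundary value problems of Nualart, Sanz-Sol\'e and Vuillermot, in any dimension and for any $H>\frac12$, we obtain path-by-path uniqueness for every Lipschitz function $h$ that does not change sign, provided the noise has one spatially positive mode. If $h$ has no zero, H\"older continuity of order $\gamma>\frac1H-1$ suffices, which is one derivative less than the pathwise theory requires. For such nonvanishing coefficients we also treat noises that are rough in space. Finally, we prove a moment comparison principle for time-correlated noise, and deduce the exact order of growth of the moments of the nonlinear equation.
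\bigskip

\noindent{\bf AMS Subject Classification}\\
{\sl Primary}: 60H15, 35R60, 60G22. {\sl Secondary}: 60H07, 35B51, 60L50.

\section{Introduction and Outline}

For stochastic partial differential equations driven by a noise that is white in time, existence and uniqueness hold as soon as the coefficients are Lipschitz continuous (\cite{walsh}, \cite{dalang}). The proof rests on It\^o's isometry, which is lost when the noise is fractional in time. For $H>\frac12$ one defines the integrals path by path instead, and estimates the difference of two solutions in a H\"older or fractional Sobolev norm; see \cite{mn}, \cite{glt}, \cite{dgt}. The map $u\mapsto h(u)$ is locally Lipschitz in such norms only when $h$ is smoother than Lipschitz, and so these methods ask for at least a H\"older continuous derivative of the coefficient $h$ of the noise. For systems of ordinary differential equations, the examples of Davie \cite{davie} show that a deterministic argument cannot avoid this.

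The model considered here was introduced by Nualart and Vuillermot \cite{nv}, who constructed variational solutions when $h'$ is H\"older continuous of order greater than $\frac1H-1$. Sanz-Sol\'e and Vuillermot \cite{sv} defined mild solutions and showed that variational solutions are mild. They proved uniqueness when $h$ is affine and $H>\frac{d+1}{d+2}$, and left open the case of a general Lipschitz function $h$ (\cite[Section 2, Remark 2]{sv}). Ralchenko and Shevchenko \cite{rs} later obtained uniqueness for all $H>\frac12$ when both $h$ and $h'$ are Lipschitz continuous. We know of no uniqueness theorem for this equation with a non-differentiable $h$. The closest result is finite-dimensional: Matsuda and Mayorcas \cite{mm} prove pathwise uniqueness for uniformly elliptic coefficients that are H\"older continuous of order greater than $\frac1{2H}$.

There is a similar gap in the study of moments. For the linear equation their growth is well understood, thanks to the Feynman--Kac formula (\cite{hns}, \cite{hhnt}). When the noise is white in time, moment comparison principles carry such information over to nonlinear equations (\cite{cfg}, \cite{jkm}, \cite{fjl}). Their proofs use the Markov property, and we are not aware of a counterpart for noise correlated in time.

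In this article we address both questions. Instead of estimating the difference of two solutions in a H\"older norm, we use the fact that for $h\ge0$ the solution increases with the noise. We show that an arbitrarily small upward shift of the noise lifts every solution above every solution of the unshifted equation. Such a shift barely changes the law of the noise, and uniqueness follows.

Let us fix the notation. Throughout, $H\in(\frac12,1)$, and the horizon $T$ is taken to be a positive integer for convenience. We write $u(t)$ for $u(\cdot,t)$, $\|\cdot\|_p$ for the norm of $L^p(D)$, and $\|\cdot\|$ for the supremum norm of a function of $(x,t)$. We consider the problem
\begin{equation}\label{spde}
\begin{split}
du(x,t)&=\big(\operatorname{div}(k(x,t)\nabla u(x,t))+g(u(x,t))\big)dt+h(u(x,t))W(x,dt),\\
u(x,0)&=\varphi(x),\qquad (x,t)\in D\times(0,T],
\end{split}
\end{equation}
in two settings. The first is that of \cite{sv}, and the second allows a noise that is rough in space.

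\begin{description}
\item{(I)} The domain $D\subset\R^d$ is bounded, with boundary of class $\mathcal C^{2+\beta}$ and outer normal $\mathbf n$, and the conormal derivative of $u$ vanishes on $\partial D$. The matrix $k$ is symmetric and uniformly elliptic, with $k\in\mathcal C^{\beta,\beta'}$ for some $\beta'>\frac12$, $\nabla_xk\in\mathcal C^{\beta,\beta/2}$, and $k\mathbf n\in\mathcal C^{1+\beta,(1+\beta)/2}(\partial D\times[0,T])$. The function $\varphi\in\mathcal C^{2+\beta}(\overline D)$ satisfies the boundary condition. The noise is
\[
W(x,t)=\sum_{i\ge1}\lambda_i^{1/2}e_i(x)B_i(t),\qquad \sum_i\lambda_i^{1/2}<\infty,\quad \sup_{i,x}|e_i(x)|<\infty,
\]
where $\lambda_i\ge0$ and the $B_i$ are independent fractional Brownian motions of parameter $H$. We set $Q(x,y)=\sum_i\lambda_ie_i(x)e_i(y)$.

\item{(II)} $D$ is the torus $\R^d/\mathbb Z^d$, $k$ is the identity and $\varphi\in\mathcal C^2(D)$. We write $P_s=e^{s\Delta}$. The noise is centered Gaussian, with covariance
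\[
\tfrac12\big(t^{2H}+s^{2H}-|t-s|^{2H}\big)Q(x-y).
\]
Here $Q$ is a nonzero, nonnegative and nonnegative definite finite measure, and for some $\vartheta\in[0,2H-1)$,
\begin{equation}\label{theta}
P_sQ(0)\le Cs^{-\vartheta},\qquad 0<s\le1.
\end{equation}
\end{description}
Setting (II) contains noise that is white in space, for $d=1$, $\vartheta=\frac12$ and $H>\frac34$. It also contains kernels with a singularity $|x|^{-2\vartheta}$. We put
\[
H_*=H,\quad\gamma_*=\tfrac1H-1\quad\text{in (I)},\qquad\quad H_*=H-\tfrac\vartheta2,\quad\gamma_*=2-2H_*\quad\text{in (II)}.
\]
In both cases $H_*>\frac12$ and $\gamma_*<1$. Our hypotheses are the following.
\begin{description}
\item{(L$_\gamma$)} We have $\gamma\in(\gamma_*,1]$, $|g(u)-g(v)|\le L|u-v|$ and $|h(u)-h(v)|\le L\max(|u-v|,|u-v|^\gamma)$.
\item{(P)} In Setting (I), there is a square summable sequence $(c_i)$ such that $\psi:=\sum_ic_i\lambda_i^{1/2}e_i\ge1$ on $D$.
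\end{description}
Hypothesis (P) holds if some $e_i$ with $\lambda_i>0$ is a nonzero constant. It also holds if $Q$ is continuous and nonnegative on $\overline D\times\overline D$ and positive on the diagonal: take for $\psi$ a multiple of $\int_DQ(\cdot,y)dy$. In Setting (II) we put $\psi=1$, and (P) is no condition.

In Section 2 we define solutions, state the results and discuss their scope. Section 3 contains the proofs.

\section{Statement and Discussion of the Results}

Let $U(t,s)$ be the evolution operators of the linear part of (\ref{spde}), so that $U(t,s)=P_{t-s}$ in Setting (II). Put $\delta_n=2^{-n}$. For $t\in[j\delta_n,(j+1)\delta_n)$ we define the approximate noise
\[
\xi_n(t)=\delta_n^{-1}S_n\big(W((j+1)\delta_n)-W(j\delta_n)\big),
\]
where $S_n$ is the identity in (I) and $S_n=P_{\delta_n}$ in (II). The event
\[
\Omega_0=\Big\{K_a:=\sup_{n\ge0}\delta_n^{1-a}\|\xi_n\|<\infty\ \text{ for all }a<H_*\Big\}
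\]
has probability one, as we check in Section 3.

For a function $f$ of $(x,t)$, let $[f]_\delta$ be the supremum of $|f(x,t)-f(y,s)|$ over $|t-s|\le\delta$, with $y=x$ in (I) and $|x-y|\le\delta^{1/2}$ in (II). We set
\[
I_n^{s,t}(f)=\int_s^tU(t,r)\big[f(r)\xi_n(r)\big]dr,\qquad I^{s,t}(f)=\lim_{n\to\infty}I^{s,t}_n(f).
\]
By Lemma \ref{l1} below, the limit exists uniformly for $\omega\in\Omega_0$ whenever $[f]_\delta=O(\delta^\theta)$ with $\theta>1-H_*$. It is the Young integral $\int_s^tU(t,r)[f(r)W(dr)]$.

\begin{definition}\label{d1}
Let $\omega\in\Omega_0$. A continuous function $u$ on $\overline D\times[0,T]$ is a solution to (\ref{spde}) if $[h(u)]_\delta=O(\delta^\theta)$ for some $\theta>1-H_*$ and, for all $t\in[0,T]$,
\[
u(t)=U(t,0)\varphi+\int_0^tU(t,r)g(u(r))dr+I^{0,t}(h(u)).
\]
We say that path-by-path uniqueness holds if, for almost every $\omega$, there is exactly one solution.
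\end{definition}

No adaptedness is required here. The solutions of \cite{sv}, in Setting (I), are a priori less regular. For some $\alpha\in(1-H,\frac12)$ they belong to $L^2(0,T;H^1(D))$ and satisfy
\begin{equation}\label{class}
\sup_t\|u(t)\|_2<\infty,\qquad Z(t):=\int_0^t\frac{\|u(t)-u(s)\|_2}{(t-s)^{1+\alpha}}ds\in L^2(0,T).
\end{equation}
Such a function is a {\it mild solution} if the above identity holds in $L^2(D)$, with last term $\sum_i\lambda_i^{1/2}\int_0^tU(t,r)[h(u(r))e_i]B_i(dr)$, a series of generalized Stieltjes integrals \cite{zaehle}. It is a {\it variational solution} if it satisfies the weak form of (\ref{spde}) for all test functions in $H^1(D\times(0,T))$. These identities are required for all $t$, outside a single null set.

\begin{theorem}\label{t1}
Assume (L$_\gamma$). Then the following statements hold.
\begin{description}
\item{(a)} In both settings, a solution exists for every $\omega\in\Omega_0$. Every solution is Lipschitz continuous in $x$ and H\"older continuous in $t$ of any order less than $H_*$. All solutions are bounded by one random variable that has finite moments of every order.
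\item{(b)} In Setting (I), assume (P), and let $h$ be Lipschitz continuous with $h\ge0$ or $h\le0$. Then path-by-path uniqueness holds.
\item{(c)} In both settings, assume (P) and that $h$ has no zero. Then path-by-path uniqueness holds.
\item{(d)} Under the assumptions of (b), Problem (\ref{spde}) has exactly one mild solution and exactly one variational solution in the sense of \cite{sv}. Both are indistinguishable from the solution in (b).
\end{description}
\end{theorem}

For $\mu>0$ we denote by $u^{(\mu)}$ the solution of the linear equation, in which $g=0$ and $h(u)=\mu u$.

\begin{theorem}\label{t2}
Consider Setting (II), or Setting (I) with (P) and $Q\ge0$. Let $g=0$ and $\min\varphi>0$, and let $h$ be Lipschitz continuous with $h(0)=0$ and $h>0$ on $(0,\infty)$. Then path-by-path uniqueness holds, and the solution $u$ is strictly positive. Moreover:
\begin{description}
\item{(a)} If $h'\le\mu$ a.e. on $(0,\infty)$, then for all $t$ and all $x_1,\dots,x_p$,
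\[
\E\prod_{i=1}^pu(x_i,t)\le\E\prod_{i=1}^pu^{(\mu)}(x_i,t).
\]
If $h'\ge\mu>0$ a.e. on $(0,\infty)$, the reverse inequality holds.
\item{(b)} In Setting (II), assume also that $P_sQ(0)\ge c_0s^{-\vartheta}$ for $s\le1$ and that $h'\ge c_0$ a.e. on $(0,\infty)$, for some $c_0>0$. Then there are positive constants $C_1,C_2,t_0$ such that, for all $x$, all $t\ge t_0$ and all integers $p\ge1$,
\[
C_1\,p^{\frac{2-\vartheta}{1-\vartheta}}\,t^{\frac{2H-\vartheta}{1-\vartheta}}\le\log\E\,u(x,t)^p\le C_2\,p^{\frac{2-\vartheta}{1-\vartheta}}\,t^{\frac{2H-\vartheta}{1-\vartheta}}.
\]
\end{description}
\end{theorem}

\noindent{\bf Remarks}
\begin{enumerate}
\item In Setting (I), the condition $\gamma>\frac1H-1$ is the one that Young's theory needs in order to give a meaning to $h(u)W(dt)$. So for a nonvanishing $h$, uniqueness holds in the whole range where that theory defines the equation.

\item In Theorem \ref{t1}(b), Lipschitz continuity cannot be replaced by H\"older continuity of any order $\gamma<1$. Take $W(x,t)=B_1(t)$, $g=0$, $\varphi=0$ and $h(u)=|u|^\gamma$ with $\gamma_*<\gamma<1$. Then both $0$ and $\operatorname{sgn}(B_1)((1-\gamma)|B_1|)^{1/(1-\gamma)}$ are solutions.

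\item The sign condition and Hypothesis (P) are used in an essential way, and we do not settle the case of a Lipschitz function that changes sign. Without either assumption, path-by-path uniqueness still holds with $g+c$ in place of $g$ for all but countably many constants $c$; see the end of the proof of Theorem \ref{t1}(c).

\item The condition $\vartheta<2H-1$ is the one under which the linear Stratonovich equation on $\R^d$ is solved in \cite{hns}, and the exponents in Theorem \ref{t2}(b) are those of the linear equation in \cite{hhnt}. For noise that is white in space, the theorem says that $\log\E u(x,t)^p$ is of exact order $p^3t^{4H-1}$ for the nonlinear equation.

\item It is a classical idea to prove uniqueness for scalar equations by showing that two ordered solutions have the same law; see \cite{gp} and, for a recent use, \cite{bm}. Selection of a solution by noise through a comparison principle appears in \cite{sy}. Theorem \ref{t2}(a) uses an elementary case of Pitt's association inequality \cite{pitt}. The new ingredients are the two comparison lemmas below. Lemma \ref{l4} is deterministic, and requires the shift of the noise to produce a strictly positive drift. This fails at the zeros of $h$. Lemma \ref{l5} overcomes the difficulty with a shift that depends on the terminal time, chosen so that its variation cancels the trace term of a Gaussian integration by parts.
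\end{enumerate}

\section{Proofs of the Results}

The letter $C$ denotes constants that depend on the data but not on $n$, and not on $\omega$ unless we say so. We put $\nu=a$ in (I) and $\nu=\frac12$ in (II), where $a\in(\frac12,H_*)$ is fixed so close to $H_*$ that
\begin{equation}\label{young}
a+\gamma\nu>1.
\end{equation}
This is possible because $\gamma>\gamma_*$. We write $K=K_a$.

Let us check that $K<\infty$ a.s. In (I), $K\le C\sum_i\lambda_i^{1/2}\|B_i\|_{\mathcal C^a[0,T]}$, which has finite expectation. In (II), by (\ref{theta}), the variances of $\xi_n(x,t)$ and $\delta_n^{1/2}\nabla\xi_n(x,t)$ are at most $C\delta_n^{2H_*-2}$. Sobolev's inequality then gives $\E\|\xi_n\|^p\le C_p\delta_n^{p(H_*-1)-1-d/2}$ for all $p>d$, and the claim follows by taking $p$ large. By Fernique's theorem,
\begin{equation}\label{fernique}
\mathbb P(K>A)\le Ce^{-A^2/C}.
\end{equation}

The operators $U(t,s)$ preserve positivity and constants, and they are contractions on every $L^p(D)$. The Gaussian estimates for the Green function and its adjoint (\cite{ez}; see \cite[(2.4) and (3.3)]{sv}) give, for $p\le q$,
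\begin{equation}\label{U}
\begin{gathered}
\|\partial_tU(t,s)\|_{p\to p}+\|\partial_sU(t,s)\|_{p\to p}\le C(t-s)^{-1},\\
\|\nabla U(t,s)\|_{\infty\to\infty}\le C(t-s)^{-\frac12},\qquad \|U(t,s)\|_{p\to q}\le C(t-s)^{-\frac d2(\frac1p-\frac1q)}.
\end{gathered}
\end{equation}
The function $U(t,0)\varphi$ is Lipschitz continuous in $(x,t)$. We shall also use the maximum principle in the following form. If $y$ is bounded and
\[
y(t)=U(t,s)y(s)+\int_s^tU(t,r)[Vy+R](r)dr,
\]
with $|V|\le\Lambda$, $y(s)\ge0$ and $R\ge c\ge0$, then
\begin{equation}\label{mp}
y(t)\ge c(t-s)e^{-\Lambda(t-s)}.
\end{equation}
Indeed, $e^{\Lambda t}y(t)$ solves an equation with the nonnegative potential $V+\Lambda$, which can be iterated.

The first four lemmas are deterministic, and $\omega\in\Omega_0$ is fixed in them.

\begin{lemma}\label{l1}
Let $f$ be bounded and $s<t$. With norms of $f$ taken over $[s,t]$,
\begin{equation}\label{key}
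\|I_{n+1}^{s,t}(f)-I_n^{s,t}(f)\|_\infty\le CK\delta_n^{a-1}\Big((t-s)[f]_{\delta_n}+\delta_n\Big(1+\log^+\frac{t-s}{\delta_n}\Big)\|f\|\Big).
\end{equation}
In Setting (I) the same bound holds with $L^p(D)$ in place of $L^\infty(D)$, if $(t-s)[f]_{\delta_n}$ is replaced by $\delta_n^{-1}\sum_J\iint_{J\times J}\|f(r)-f(r')\|_p\,dr\,dr'$. The sum runs over the dyadic intervals $J\subset[s,t]$ of length $\delta_n$.
\end{lemma}

\proof Write $\delta=\delta_n$, and let $\Pi_n$ denote averaging in time over the dyadic intervals of length $\delta$. Put $w=\Pi_n\xi_{n+1}$ and $\eta=\xi_{n+1}-w$. Both are bounded by $CK\delta^{a-1}$, and $\xi_{n+1}-\xi_n=\eta+(w-\xi_n)$.

The function $\eta$ has mean zero on each dyadic interval $J$. Therefore
\[
\int_JU(t,r)[f(r)\eta(r)]dr=\frac1\delta\iint_{J\times J}\big(U(t,r)[f(r)\eta(r)]-U(t,r')[f(r')\eta(r)]\big)dr\,dr'.
\]
If $J\subset[s,t-\delta]$, then by (\ref{U}) the $L^p$ norm of this expression is at most
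\[
\|\eta\|\Big(\frac1\delta\iint_{J\times J}\|f(r)-f(r')\|_p\,dr\,dr'+\frac{C\delta^2}{\operatorname{dist}(J,t)}\sup_r\|f(r)\|_p\Big).
\]
We sum over these $J$, which produces the logarithm. The rest of $[s,t]$ has length at most $3\delta$ and is estimated trivially.

In (I) we have $w=\xi_n$, and the proof is complete. In (II) we have $w-\xi_n=(1-P_{\delta/2})w$, and
\[
f\,(1-P_{\delta/2})w=(1-P_{\delta/2})(fw)+\big(P_{\delta/2}(fw)-fP_{\delta/2}w\big).
\]
The last bracket is bounded by $C[f]_\delta\|w\|$. For the first term we use $\|P_{t-r}(1-P_{\delta/2})\|_{\infty\to\infty}\le C\min(1,\delta/(t-r))$ and integrate in $r$. \qed

Suppose now that $[f]_\delta\le A\delta^\theta$ for $\delta\le\delta_m$, with $\theta>1-a$, and write $I_\infty=I$. Summing (\ref{key}), we find that $I_n$ converges, and that for $m\le n\le\infty$,
\begin{equation}\label{tail}
\|I_n^{s,t}(f)-I_m^{s,t}(f)\|_\infty\le CK\Big((t-s)A\delta_m^{a+\theta-1}+\delta_m^a\Big(1+\log^+\frac{t-s}{\delta_m}\Big)\|f\|\Big).
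\end{equation}
If $t-s\le1$, choose $m$ with $\delta_m\le t-s<2\delta_m$, and bound $I_n$ trivially for $n\le m$. This gives, for every $n\le\infty$,
\begin{equation}\label{bound}
\|I_n^{s,t}(f)\|_\infty\le CK(t-s)^a\big(\|f\|+A(t-s)^\theta\big).
\end{equation}
Note also that $I_n^{0,t}=U(t,s)I_n^{0,s}+I_n^{s,t}$.

\begin{lemma}\label{l2}
Let $0<\tau\le1$. Let $u$ be bounded on $\overline D\times[0,t_*]$, with $u(0)=\varphi$ and
\begin{equation}\label{incr}
\|u(t)-U(t,s)u(s)\|_\infty\le N(t-s)^a\qquad\text{for }0\le t-s\le\tau.
\end{equation}
Put $X=1+\|u\|+N\tau^a$. Then, for $0\le t-s\le\tau$,
\[
\|u(t)-u(s)\|_\infty\le CX\Big(\frac{t-s}\tau\Big)^a,\qquad\|\nabla u(s)\|_\infty\le CX\tau^{-1/2}.
\]
In particular $[u]_\delta\le CX(\delta/\tau)^\nu$ for $\delta\le\tau$. The estimate of the time increment remains true with $L^p(D)$ in place of $L^\infty(D)$, and with any exponent in $(0,1)$ in place of $a$.
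\end{lemma}

\proof Put $s_j=(s-2^{-j}\tau)^+$ and $w_j=u(s_{j+1})-U(s_{j+1},s_j)u(s_j)$. Then
\begin{equation}\label{tele}
u(s)=U(s,s_0)u(s_0)+\sum_{j\ge0}U(s,s_{j+1})w_j,\qquad\|w_j\|_\infty\le N(2^{-j}\tau)^a.
\end{equation}
For each $j$, either $w_j=0$ or $s-s_{j+1}=2^{-j-1}\tau$. Likewise, either the first term is $U(s,0)\varphi$ or $s-s_0=\tau$. By (\ref{U}),
\[
\|\nabla u(s)\|_\infty\le C\Big(1+\|u\|\tau^{-1/2}+N\sum_j(2^{-j}\tau)^{a-1/2}\Big),
\]
and the series converges since $a>\frac12$.

Next, with $\delta=t-s$, we have $\|U(t,r)-U(s,r)\|_{\infty\to\infty}\le C\min(1,\delta/(s-r))$. Hence
\[
\|U(t,s)u(s)-u(s)\|_\infty\le C\Big(\delta+\|u\|\frac\delta\tau+N\sum_j(2^{-j}\tau)^a\min\Big(1,\frac{2^j\delta}\tau\Big)\Big)\le CX\Big(\frac\delta\tau\Big)^a.
\]
Adding (\ref{incr}) gives the estimate of the time increment. The argument is the same for other norms and exponents. \qed

\begin{lemma}\label{l3}
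Let $n\le\infty$, and let $u$ be a continuous function such that
\[
u(t)=U(t,0)\varphi+\int_0^tU(t,r)R(r)dr+I_n^{0,t}(h(u)),\qquad|R|\le\Lambda(1+|u|).
\]
If $n=\infty$, assume the regularity required in Definition \ref{d1}. Then $\|u\|$, $\|\nabla u\|$ and the $a$-H\"older norm of $u$ in time are at most $C\exp(CK^{1/a})$. The constant $C$ depends on $h$ and $R$ only through $L$, $\Lambda$ and a bound on $|h(0)|$.
\end{lemma}

\proof Given $\tau\le1$, let $N(t_*)$ be the best constant in (\ref{incr}) on $[0,t_*]$. It is finite. This is clear for $n<\infty$, and for $n=\infty$ it follows from (\ref{bound}), used with an exponent close enough to $H_*$. Let $M(t_*)$ be the supremum of $|u|$ up to time $t_*$, and $X=1+M+N\tau^a$.

Since $X\ge1$, Lemma \ref{l2} and (L$_\gamma$) give $|h(u)|\le CX$ and $[h(u)]_\delta\le CX(\delta/\tau)^{\gamma\nu}$ for $\delta\le\tau$. By (\ref{young}) and (\ref{bound}),
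\[
N\le C_0(1+K)(1+M+N\tau^a),
\]
with $C_0\ge1$ independent of $\tau$ and $t_*$. Choose $\tau$ such that $C_0(1+K)\tau^a=\frac14$. Then $N\tau^a\le\frac13(1+M)$ for every $t_*$. As $M(t+\tau)\le M(t)+N(t+\tau)\tau^a$, we obtain $1+M(t+\tau)\le\frac32(1+M(t))$. Thus $M(T)\le C\exp(C/\tau)\le C\exp(CK^{1/a})$, and Lemma \ref{l2} gives the other bounds. \qed

The next lemma compares two solutions when one of them has a strictly larger drift. It needs no sign condition and no derivative of $h$.

\begin{lemma}\label{l4}
Let $u$ and $v$ be solutions of (\ref{spde}) with additional bounded measurable drifts $f_1$ and $f_2$, respectively. If $f_1-f_2\ge c$ for a constant $c>0$, then $u\ge v$.
\end{lemma}

\proof Here constants may depend on $\omega$, $u$ and $v$. Put $z=u-v$ and $f=h(u)-h(v)$. By Lemma \ref{l3}, $[f]_\delta=O(\delta^{\gamma\nu})$. Since $\nu\le a$, (\ref{young}) allows us to choose $a'\in(0,a)$ with $a+\gamma a'>1$. For large $m$, put $\tau=\delta_m^{a'}$. By (\ref{tail}),
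\[
E^{s}(t):=I^{s,t}(f)-I_m^{s,t}(f)\quad\text{satisfies}\quad\sup_{0\le t-s\le\tau}\|E^s(t)\|_\infty=o(\tau)\quad\text{as }m\to\infty.
\]
From $|z|^\gamma\le\tau^{\gamma-1}(|z|+\tau)$ we get
\[
|g(u)-g(v)+f\xi_m|\le\Lambda(|z|+\tau),\qquad\Lambda:=C\tau^{\gamma-1}\delta_m^{a-1}.
\]
Note that $\Lambda\tau=C\delta_m^{a+\gamma a'-1}\to0$.

Suppose that $z(s)\ge0$, and put $y=z-E^s$ on $[s,s+\tau]\cap[0,T]$. Then $y(t)=U(t,s)z(s)+\int_s^tU(t,r)R(r)dr$, where, for $m$ large independently of $s$,
\[
R=g(u)-g(v)+f\xi_m+f_1-f_2\ge c-\Lambda(|y|+2\tau)\ge\frac c2-\Lambda|y|.
\]
We apply (\ref{mp}) with the potential $V=-\Lambda\operatorname{sgn}y$, and obtain $y(t)\ge\frac c4(t-s)$. Hence $z\ge-\tau$ on this time interval, and $z(s+\tau)\ge\frac c4\tau-o(\tau)\ge0$ if $s+\tau\le T$. By induction from $s=0$ we have $z\ge-\tau$ on $[0,T]$. Now let $m\to\infty$. \qed

The proof uses the initial data only through $u(0)\ge v(0)$. All four lemmas hold equally well when the initial time is not $0$.
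\bigskip

\noindent{\bf Proof of Statement (a) of Theorem \ref{t1}}
\medskip

Let $g_n,h_n$ be Lipschitz functions that satisfy (L$_\gamma$) and converge uniformly to $g,h$, for instance mollifications. For $\zeta\in L^\infty(D\times[0,T])$ and $|c|\le1$, let $\cS_n(\zeta,c)$ be the unique bounded solution of
\begin{equation}\label{approx}
u(t)=U(t,0)\varphi+\int_0^tU(t,r)\big[g_n(u)+c+h_n(u)\zeta\big](r)dr.
\end{equation}
Put $u_n^c=\cS_n(\xi_n,c)$. By Lemma \ref{l3}, these functions are bounded and equicontinuous, uniformly in $n$ and $c$. If a subsequence converges uniformly, its limit solves (\ref{spde}) with drift $g+c$. Indeed, by (\ref{tail}) we may replace $I_n$ by $I_m$ up to an error that is small uniformly in $n\ge m$, and $I_m$ is continuous for uniform convergence.

This proves existence. The bounds follow from Lemma \ref{l3}, from (\ref{fernique}) and from $1/a<2$. The argument also shows that $u_n^0$ converges uniformly to the solution whenever the latter is unique. \qed

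Let $\overline u$ and $\underline u$ be the pointwise supremum and infimum of all solutions. They are continuous, since the solutions are equicontinuous. We claim that, with $c$ running over $1,\frac12,\frac13,\dots$,
\begin{equation}\label{env}
\overline u=\inf_c\liminf_{n\to\infty}u_n^c,\qquad\underline u=\sup_c\limsup_{n\to\infty}u_n^{-c}.
\end{equation}
At a given point, $\liminf_nu_n^c$ is the value of some solution with drift $g+c$. By Lemma \ref{l4} it is therefore at least $\overline u$. As $c\to0$, a subsequence of these solutions converges to a solution of (\ref{spde}), by the compactness argument just given, and this yields the opposite inequality. The second formula is proved in the same way. In particular, $\overline u$ and $\underline u$ are measurable functions of the noise.

For $\eps\in\R$, we write $\overline u_\eps$ and $\underline u_\eps$ for these functions evaluated at the shifted noise $W+\eps t\psi$. The shift replaces $\xi_n$ by $\xi_n+\eps\psi$. It thus preserves $\Omega_0$, and it adds the drift $\eps\psi h(u)$ to the equation.

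The function $t\mapsto t$ lies in the Cameron--Martin space of fractional Brownian motion on $[0,T]$ (see \cite{du}). Hence $t\psi$ lies in the Cameron--Martin space of $W$. In (I) this follows from (P). In (II) it holds because $\int_DW\,dx$ is a nonzero multiple of a fractional Brownian motion, independent of the other Fourier modes. Consequently, the law of $W+\eps t\psi$ converges to that of $W$ in total variation as $\eps\to0$.

It follows that path-by-path uniqueness holds as soon as, along some sequence $\eps\to0$,
\begin{equation}\label{goal}
\overline u_{-\eps}(x,t)\le\underline u_{\eps}(x,t)\quad\text{a.s., for each }(x,t).
\end{equation}
Indeed, (\ref{goal}) gives $\E\arctan\overline u(x,t)\le\E\arctan\underline u(x,t)$ in the limit. Since $\overline u\ge\underline u$ and both are continuous, they then coincide almost surely.

Replacing $(h,W)$ by $(-h,-W)$ if necessary, we assume $h\ge0$ in the proofs of (b) and (c). We begin with (c), which is now immediate.
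\bigskip

\noindent{\bf Proof of Statement (c) of Theorem \ref{t1}}
\medskip

Let $\eps>0$, and let $u$ and $v$ be solutions for the noises $W+\eps t\psi$ and $W-\eps t\psi$. The continuous function $h(u)$ is positive, hence bounded below by a positive number. Lemma \ref{l4} applies with $f_1=\eps\psi h(u)$ and $f_2=-\eps\psi h(v)$. It gives $u\ge v$, and so (\ref{goal}) holds.

To justify Remark 3, fix $(x,t)$ and consider the open interval with endpoints $\E\arctan\underline u(x,t)$ and $\E\arctan\overline u(x,t)$, computed for the drift $g+c$. By Lemma \ref{l4}, different values of $c$ give disjoint intervals. So all but countably many of them are empty, and we let $(x,t)$ run over a countable dense set. \qed

\noindent{\bf Proof of Statement (b) of Theorem \ref{t1}}
\medskip

We take for $g_n,h_n$ mollifications of $g,h$. Thus $h_n\ge0$ and $|g_n'|,|h_n'|\le L$. The map $\zeta\mapsto u=\cS_n(\zeta,c)$ is continuously differentiable on $L^\infty$. Its derivative $\mathcal D_u\chi$ in the direction $\chi$ solves the linear equation with potential $g_n'(u)+h_n'(u)\zeta$, source $h_n(u)\chi$ and zero initial value. By (\ref{mp}), the operator $\mathcal D_u$ preserves positivity. Therefore
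\begin{equation}\label{mono}
\cS_n(\zeta,c)\text{ is nondecreasing in }\zeta,\qquad|\mathcal D_u\chi|\le\mathcal D_u|\chi|.
\end{equation}
By Gronwall's lemma, $\|u\|$ and the norm of $\mathcal D_u$ are at most $C\exp(C\|\zeta\|)$. For $\zeta=\xi_n$ this bound has all moments, which justifies the differentiations under the expectation below.

If a centered random variable $\eta$ is jointly Gaussian with $\xi_n$ and $\chi=\E[\eta\,\xi_n]$, the Cameron--Martin formula reads
\[
\E\,\Psi(\xi_n+\lambda\chi)=\E\big[\Psi(\xi_n)\exp(\lambda\eta-\tfrac12\lambda^2\E\eta^2)\big].
\]
For $\Psi$ of at most exponential growth, it gives
\begin{equation}\label{ibp}
\E[\Psi(\xi_n)\eta]=\frac d{d\lambda}\Big|_{\lambda=0}\E\,\Psi(\xi_n+\lambda\chi).
\end{equation}

\begin{lemma}\label{l5}
There is a sequence of positive numbers $\eps_m\le C\delta_m^{2H-1}$ such that, for every $m$ and $t$,
\[
\lim_{c\downarrow0}\ \sup_{n\ge m}\ \E\Big\|\big(\cS_n(\xi_n-\eps_m\psi,c)-\cS_n(\xi_n+\eps_m\psi,-c)\big)^+(t)\Big\|_2^2=0.
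\]
\end{lemma}

\proof We first construct the shift. Fix $n\ge m$, and put $\rho(r,s)=H(2H-1)|r-s|^{2H-2}$. Then
\[
\E\big[(\xi_n-\xi_m)(x,r)\,\xi_n(y,s)\big]=\kappa(r,s)Q(x,y),
\]
where $\kappa$ is obtained from $\rho$ by applying $\Pi_n-\Pi_m$ in $r$ and $\Pi_n$ in $s$. Now $\Pi_n-\Pi_m=\Pi_n(1-\Pi_m)$, and $\Pi_n$ is a contraction on $L^1$. Therefore
\begin{align*}
\sup_s\int_0^T|\kappa(r,s)|dr&\le\sup_s\|(1-\Pi_m)\rho(\cdot,s)\|_{L^1(0,T)}\\
&\le C\int_0^{3\delta_m}r^{2H-2}dr+C\delta_m\int_{\delta_m}^\infty r^{2H-3}dr\le C\delta_m^{2H-1}.
\end{align*}
Let $q=\sup|Q|$, and define for $\sigma\in[0,T]$ the deterministic function
\[
\ell_\sigma(s)=2Lq\int_0^\sigma|\kappa(r,s)|dr.
\]
We have $0\le\ell_\sigma\le\eps_m:=C\delta_m^{2H-1}$, with $C$ independent of $n$ and $m$. Set
\[
v_\sigma=\cS_n(\xi_n-\ell_\sigma\psi,c),\qquad u_\sigma=\cS_n(\xi_n+\ell_\sigma\psi,-c),\qquad z_\sigma=v_\sigma-u_\sigma,
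\]
and $F(t,\sigma)=\frac12\E\|z_\sigma^+(t)\|_2^2$. By (\ref{mono}), the expectation in the lemma is at most $2F(t,t)$. We estimate the growth of $F$ along the diagonal, writing $u,v,z$ for $u_\sigma,v_\sigma,z_\sigma$.

{\it The derivative in $\sigma$.} The kernel $\kappa$ is constant on dyadic squares of side $\delta_n$. So $F$ is continuous, and has a right derivative in $\sigma$, which is jointly continuous while $\sigma$ stays in one dyadic interval. It is given by
\begin{equation}\label{dsigma}
\partial_\sigma F(t,\sigma)=-2Lq\,\E\int_Dz^+(x,t)\,(\mathcal D_v+\mathcal D_u)\big[|\kappa(\sigma,\cdot)|\psi\big](x,t)\,dx.
\end{equation}

{\it The derivative in $t$.} For fixed $\sigma$, the function $z$ solves the linear parabolic equation with the bounded source
\[
g_n(v)-g_n(u)+2c+(h_n(v)-h_n(u))\xi_n-\ell_\sigma\psi\,(h_n(v)+h_n(u)).
\]
We test this equation with $z^+$. The diffusion term and the last term of the source are nonpositive. With $\Phi(u,v)=(v-u)^+(h_n(v)-h_n(u))$, the upper right derivative in $t$ therefore satisfies
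\begin{equation}\label{dt}
\partial_t^+F\le2LF+2c\,\E\|z^+(t)\|_1+L\,\E\big[\|\xi_m\|\,\|z^+(t)\|_2^2\big]+\Theta(t,\sigma),
\end{equation}
where
\[
\Theta(t,\sigma)=\int_D\E\big[\Phi(u,v)\,(\xi_n-\xi_m)\big](x,t)\,dx.
\]

{\it The cancellation.} The function $\Phi$ is of class $\mathcal C^1$, and $|\partial_u\Phi|,|\partial_v\Phi|\le2L(v-u)^+$. For fixed $(x,t)$ we apply (\ref{ibp}) with $\eta=(\xi_n-\xi_m)(x,t)$. Here $\chi(y,s)=\kappa(t,s)Q(x,y)$, so that $|\chi|\le q|\kappa(t,\cdot)|\psi$ by (P). Using (\ref{mono}), we get
\begin{align*}
\E\big[\Phi(u,v)(x,t)\,\eta\big]&=\E\big[\partial_v\Phi\,\mathcal D_v\chi+\partial_u\Phi\,\mathcal D_u\chi\big](x,t)\\
&\le2Lq\,\E\Big[z^+(\mathcal D_v+\mathcal D_u)\big[|\kappa(t,\cdot)|\psi\big]\Big](x,t).
\end{align*}
After integration in $x$, comparison with (\ref{dsigma}) shows that
\begin{equation}\label{cancel}
\Theta(t,t)+\partial_\sigma F(t,t)\le0.
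\end{equation}

{\it Conclusion.} Put $y(t)=F(t,t)$, a continuous function with $y(0)=0$. Write
\[
y(t')-y(t)=[F(t',t')-F(t',t)]+[F(t',t)-F(t,t)]
\]
and let $t'\downarrow t$. By (\ref{dt}) and (\ref{cancel}), the upper right derivative of $y$ is bounded by the first three terms on the right of (\ref{dt}).

By Lemma \ref{l3}, all moments of $\|z\|$ are bounded uniformly in $n,c,\sigma$. Moreover $\|\xi_m\|\le\delta_m^{a-1}K$. For $A\ge1$ we split the third term according to whether $K\le A$ or $K>A$, and use Schwarz's inequality and (\ref{fernique}) on the second event. This gives
\[
\partial_t^+y\le C_m\big(Ay+c+e^{-A^2/C}\big),
\]
with $C_m$ independent of $n$, $c$ and $A$. Hence $y(t)\le e^{C_mAT}(c+e^{-A^2/C})$. It remains to let $c\to0$ and then $A\to\infty$. \qed

By (\ref{env}), for each $c\in\{1,\frac12,\frac13,\dots\}$ we have, pointwise,
\[
(\overline u_{-\eps_m}-\underline u_{\eps_m})^+\le\liminf_{n\to\infty}\big(\cS_n(\xi_n-\eps_m\psi,c)-\cS_n(\xi_n+\eps_m\psi,-c)\big)^+.
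\]
Fatou's lemma and Lemma \ref{l5} yield $\E\|(\overline u_{-\eps_m}-\underline u_{\eps_m})^+(t)\|_2^2=0$. By continuity in $x$, this is (\ref{goal}). Since $\eps_m\to0$, Statement (b) follows. \qed

\noindent{\bf Proof of Statement (d) of Theorem \ref{t1}}
\medskip

We may take $a>1-\alpha$. Let $u$ satisfy (\ref{class}). The generalized Stieltjes integral of a function $f$ against $B_i$ is bounded by $C\|f\|_{\alpha,1}\|B_i\|_{\mathcal C^a}$, where $\|\cdot\|_{\alpha,1}$ is the norm of \cite[Section 1]{sv}. For a Lipschitz integrator it is the ordinary integral \cite{zaehle}. By the proof of \cite[Lemma 3.2]{sv}, the norms $\|U(t,\cdot)[h(u)e_i]\|_{\alpha,1}$ are bounded uniformly in $i$. The dyadic piecewise linear interpolations of $B_i$ converge to $B_i$ in $\mathcal C^a$, with norms at most $C\|B_i\|_{\mathcal C^a}$. It follows that, almost surely, the series in the definition of a mild solution equals $\lim_nI_n^{0,t}(h(u))$ in $L^2(D)$.

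By Statement (a), the solution in (b) has the regularity required in \cite{sv}. It is therefore a mild solution.

Conversely, let $u$ be a mild solution. In this paragraph and the next, constants may depend on $\omega$ and $u$. In the $L^2$ version of Lemma \ref{l1}, for $f=h(u)$,
\[
\delta_n^{-1}\sum_J\iint_{J\times J}\|f(r)-f(r')\|_2\,dr\,dr'\le C\delta_n^\alpha\int_s^tZ(r)dr\le C\delta_n^\alpha(t-s)^{1/2}.
\]
Since $a+\alpha>1$, we can sum over $n$ as in (\ref{bound}). We obtain, for $p=2$,
\begin{equation}\label{boot}
\|u(t)-U(t,s)u(s)\|_p\le C(t-s)^{1/2}.
\end{equation}

Suppose that (\ref{boot}) holds for some $p<\infty$. Choose $p'\in(p,\infty]$ such that $\epsilon:=\frac d2(\frac1p-\frac1{p'})<a-\frac12$. We expand $u(t)-U(t,s)u(s)$ as in (\ref{tele}), along the times $t-2^{-j}(t-s)$, and use the last bound in (\ref{U}). This gives
\[
\|u(t)-U(t,s)u(s)\|_{p'}\le C(t-s)^{1/2-\epsilon}.
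\]
Thus $u$ is bounded in $L^{p'}(D)$, and by Lemma \ref{l2} it is H\"older continuous in that space, of order $\frac12-\epsilon>1-a$. Lemma \ref{l1} in $L^{p'}(D)$ then improves the last bound to $C(t-s)^a$. In particular (\ref{boot}) holds for $p'$. After finitely many steps we reach $p'=\infty$, and by Lemma \ref{l2}, $u$ is a solution in the sense of Definition \ref{d1}. So the mild solution is unique.

Every variational solution is mild. This is shown in the proof of \cite[Theorem 2.3(a)]{sv}, by an argument that uses only the Lipschitz continuity of $g$ and $h$. It remains to see that the solution $u$ in (b) is variational. The functions $u_n^0$ are weak solutions of (\ref{approx}). They converge uniformly to $u$, with bounded gradients and bounded $a$-H\"older norms in time. A test function $w\in H^1(D\times(0,T))$ is $\frac12$-H\"older continuous in time with values in $L^2(D)$. Hence the functions $r\mapsto\int_Dw(r)h_n(u_n^0(r))e_i\,dx$ converge uniformly and are bounded in $\mathcal C^{1/2}$, uniformly in $i$. As $a+\frac12>1$, Young's inequality lets us pass to the limit in the noise term. The other terms converge because $\nabla u_n^0\to\nabla u$ weakly in $L^2$. \qed

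\noindent{\bf Proof of Theorem \ref{t2}}
\medskip

We first prove positivity. Let $\omega\in\Omega_0$, let $u$ be a solution, and suppose that $M:=\min u(s)>0$. Let $w$ be a solution on $[s,T]$ with $w(s)=M$ and with the additional drift $-M$. By Lemma \ref{l4}, $u\ge w$.

The function $w/M$ starts from $1$, and solves an equation with drift $-1$ and coefficient $h(M\cdot)/M$. This coefficient vanishes at $0$ and has the same Lipschitz constant as $h$. By Lemma \ref{l3}, $w/M\ge\frac12$ during a time that is bounded below independently of $s$ and $M$. Iterating, we find that $u>0$ on $\overline D\times[0,T]$.

Thus $h(u)$ is positive along every solution, for every noise in $\Omega_0$. This is all that the proof of Theorem \ref{t1}(c) requires, so path-by-path uniqueness holds. The same applies to $u^{(\mu)}$.

We now take $g_n=0$ and $h_n=h$ in (\ref{approx}). The approximations $u_n=u_n^0$ and $u_n^{(\mu)}$ converge a.s. to $u$ and $u^{(\mu)}$. By Lemma \ref{l3} their moments converge as well. It suffices therefore to prove the inequalities for the approximations, with constants independent of $n$.
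\medskip

{\it Proof of (a).} By (\ref{mp}), for every bounded $\zeta$ the function $\cS_n(\zeta,0)$ is nonnegative. Since $h\ge0$ on $[0,\infty)$, it is also nondecreasing in $\zeta$. Let $\Gamma(t,s)$ be the evolution operator of the linear equation with potential $\mu\xi_n$. Its kernel $\Gamma(x,t;y,s)$ is nonnegative and nondecreasing in $\xi_n$. Define
\[
w_s=\Gamma(t,s)u_n(s),\qquad G(s)=\E\prod_{i=1}^pw_s(x_i).
\]
Then $w_0=u_n^{(\mu)}(t)$ and $w_t=u_n(t)$. Moreover $\partial_sw_s=\Gamma(t,s)[(h(u_n)-\mu u_n)(s)\xi_n(s)]$. Hence $G$ is absolutely continuous, and
\[
G'(s)=-\sum_{i=1}^p\int_D\E\big[\Psi_{i,y,s}\,\xi_n(y,s)\big]dy,
\]
where
\[
\Psi_{i,y,s}=\Gamma(x_i,t;y,s)\,\big(\mu u_n-h(u_n)\big)(y,s)\prod_{j\ne i}w_s(x_j).
\]
If $h'\le\mu$, the function $r\mapsto\mu r-h(r)$ is nonnegative and nondecreasing on $[0,\infty)$. So $\Psi_{i,y,s}$ is a product of nonnegative nondecreasing functions of $\xi_n$. We apply (\ref{ibp}) with $\eta=\xi_n(y,s)$. Here $\chi\ge0$, because $\rho\ge0$ and $Q\ge0$. We obtain $\E[\Psi_{i,y,s}\,\xi_n(y,s)]\ge0$, and therefore $G(t)\le G(0)$. If $h'\ge\mu$, the same reasoning applies to $-\Psi_{i,y,s}$ and gives $G(t)\ge G(0)$.
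\medskip

{\it Proof of (b).} By (a), it suffices to treat the linear equation. The computation follows the lines of \cite{hhnt}, and we give it because the domain is a torus. Constants are now independent of $T$, and $t\ge1$.

The covariance of $\xi_n$ is $\rho_n(r,s)Q_n(x-y)$, where $\rho_n$ is the average of $\rho$ over dyadic squares and $Q_n=P_{2\delta_n}Q$. For $r,s\le t$,
\[
C^{-1}t^{2H-2}\le\rho_n(r,s)\le C|r-s|^{2H-2}.
\]
Let $b^1,\dots,b^p$ be independent Brownian motions with generator $\Delta$, started at $x$, with expectation $\mathbf E$. By the Feynman--Kac formula,
\[
\E\,u_n^{(\mu)}(x,t)^p=\mathbf E\Big[\prod_i\varphi(b^i_t)\exp\Big(\frac{\mu^2}2\sum_{i,j}\mathcal E_{ij}\Big)\Big],
\]
where
\[
\mathcal E_{ij}=\int_0^t\!\!\int_0^t\rho_n(t-r,t-s)Q_n(b^i_r-b^j_s)\,dr\,ds.
\]

The matrix $(\mathcal E_{ij})$ is nonnegative definite, so $\sum_{i,j}\mathcal E_{ij}\le p\sum_i\mathcal E_{ii}$. By independence and by Jensen's inequality in the variable $r$, the moment is at most $\|\varphi\|_\infty^pY^p$, where
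\[
Y=\mathbf E\exp\Big(\lambda\int_0^ts^{2H-2}Q_n(b^1_s-x)ds\Big),\qquad\lambda=Cpt.
\]
We have $\|P_sQ_n\|_\infty\le P_sQ(0)\le Cs^{-\vartheta}e^s$ for all $s>0$. Put $\varsigma=2H-1-\vartheta>0$, and let $\mathrm B$ be Euler's Beta function. By the Markov property, the term of order $l\ge1$ in the expansion of $Y$ is at most
\begin{align*}
e^t(C\lambda)^l\int_{0=s_0<s_1<\dots<s_l<t}\prod_{j=1}^ls_j^{2H-2}(s_j-s_{j-1})^{-\vartheta}ds_j
&=e^t\frac{(C\lambda t^\varsigma)^l}{l\varsigma}\prod_{j=1}^{l-1}\mathrm B(j\varsigma,1-\vartheta)\\
&\le e^t\frac{(C\lambda t^\varsigma)^l}{(l!)^{1-\vartheta}}.
\end{align*}
Summing over $l$, we get $\log Y\le t+C+C(pt^{2H-\vartheta})^{1/(1-\vartheta)}$. This proves the upper bound, since $2H-\vartheta>1-\vartheta$.

For the lower bound, let $\epsilon\le\frac14$ and $\delta_n\le\epsilon^2$. With probability at least $\exp(-Cpt/\epsilon^2)$, all $p$ paths stay within distance $\epsilon$ of $x$ up to time $t$. Let $\pi$ be the sum of their occupation measures, whose mass is $pt$. The Fourier coefficients of $Q$ are nonnegative, and the heat kernel satisfies $P_{2\epsilon^2}Q(y)\ge C^{-1}P_{\epsilon^2}Q(0)$ for $|y|\le2\epsilon$. On this event, therefore,
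\[
\sum_{i,j}\mathcal E_{ij}\ge C^{-1}t^{2H-2}\iint P_{2\epsilon^2}Q(y-y')\,\pi(dy)\pi(dy')\ge C^{-1}p^2t^{2H}\epsilon^{-2\vartheta}.
\]
Consequently $\log\E\,u^{(\mu)}(x,t)^p\ge C'p^2t^{2H}\epsilon^{-2\vartheta}-C''pt\epsilon^{-2}$, with $C',C''>0$. Choose $\epsilon$ so that $C'pt^{2H-1}\epsilon^{2-2\vartheta}=2C''$. This value is admissible for $t\ge t_0$, uniformly in $p$. The right-hand side becomes $C''pt\epsilon^{-2}$, which is a positive multiple of $p^{\frac{2-\vartheta}{1-\vartheta}}t^{\frac{2H-\vartheta}{1-\vartheta}}$. \qed

\end{document}
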